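\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{subproof}{\par\noindent{\itshape Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\title{Infinite $2k$-connected graphs without a $k$-connected orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For every $k\ge 2$ we give a $2k$-connected infinite graph of bounded degree that has no
$k$-connected orientation. Hence the orientation conjecture of Jackson and Thomassen does not extend to infinite
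graphs, not even for $k=2$, where the finite statement is a theorem. The graph is self-similar, and the same
construction shows that Woodall's conjecture on disjoint dijoins fails for infinite digraphs.
\end{abstract}

\section{Introduction}
\subsection{Basic notions}
Paths are finite and have no repeated vertices. Graphs are simple unless they are called multigraphs. A digraph is
strongly connected if every vertex can be reached from every other one along a directed path. A graph (digraph) is
$k$-connected if it has more than $k$ vertices and stays connected (strongly connected) whenever fewer than $k$ of
them are deleted. The boundary of a vertex set $U$ consists of the edges with exactly one end in $U$. In a digraph
such an edge enters $U$ if its head is in $U$, and leaves $U$ otherwise. A nonempty boundary is a dicut if all its
edges enter $U$ or all of them leave $U$. A dijoin is an edge set that meets every dicut, finite or infinite. We
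write $P^*$ for the set of finite sequences of elements of $P$, $|\mu|$ for the length of $\mu\in P^*$, and $\mu\nu$
for a concatenation.

\subsection{Background and Motivation}
C. St. J. A. Nash-Williams \cite{NW} proved that every finite $2k$-edge-connected multigraph has a $k$-arc-connected
orientation. Whether finiteness is needed here was open for more than sixty years. The case $k=1$ is due to L. Egyed
\cite{Eg}, C. Thomassen \cite{Th16} showed that edge-connectivity $8k$ is always enough, and after several
improvements the exact bound has now been obtained.

\begin{theorem}[A. Assem, M. A. Mahmoud, B. Miraftab \cite{AMM}]\label{edge}
Every $2k$-edge-connected multigraph, finite or infinite, has a $k$-arc-connected orientation.
\end{theorem}

The corresponding statement for vertex-connectivity is the following.

\begin{conjecture}[B. Jackson, C. Thomassen {\cite[Conjecture 11]{Th89}}]\label{JT}
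Every $2k$-connected graph has a $k$-connected orientation.
\end{conjecture}

For finite graphs, D. Garamv\"olgyi, T. Jord\'an, Cs. Kir\'aly and S. Vill\'anyi \cite{GJKV} proved that
connectivity $320k^2$ suffices, and H. Bai, J. Bang-Jensen and J. Yan \cite{BBY} lowered this to
$(25k^2+41k-16)/2$ for $k\ge3$. The conjecture itself is open for finite graphs when $k\ge 3$. For $k=2$ it follows
from a characterization.

\begin{theorem}[C. Thomassen \cite{Th15}]\label{two}
A finite graph $G$ has a $2$-connected orientation if and only if $G$ is $4$-edge-connected and $G-v$ is
$2$-edge-connected for every vertex $v$.
\end{theorem}

A. Frank conjectured an analogous characterization for every $k$, and O. Durand de Gevigney \cite{DdG} disproved it
for $k\ge3$. His graphs are not $2k$-connected. As far as we know, no $2k$-connected graph without a $k$-connected
orientation has been found before, finite or infinite.

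In view of Theorem \ref{edge} it is natural to ask whether Conjecture \ref{JT}, or at least Theorem \ref{two}, holds
for infinite graphs. We answer this for every $k$: apart from Egyed's case $k=1$, the infinite version of the
conjecture is false. In particular Theorem \ref{two} needs finiteness. The finite conjecture is not affected by our
example. In Section \ref{dijoins} we apply the same construction to Woodall's conjecture.

The method comes from A. Jo\'o \cite{Joo}, who used a self-similar digraph to show that high edge-connectivity does
not guarantee edge-disjoint paths in the two directions between two vertices. From his paper we take the indexing of
the copies by finite sequences, the derivation of connectivity from the connectivity of the subcopies, and the
descent from a shortest path to a shorter one in a subcopy. Highly connected graphs in which every path between two
given vertices contains a cut were first built by R. Aharoni and C. Thomassen \cite{AT}. The use of tight degree
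conditions to tie the directions of edges together appears in \cite{DdG}.

\section{Main result}

\begin{theorem}\label{main}
For every $k\ge2$ there is a countable $2k$-connected graph of bounded degree that has no $k$-connected orientation.
\end{theorem}

\begin{proof}
We first describe a self-similar graph that depends on a finite pattern, and choose the pattern afterwards. Let $n$
be a positive integer. An \emph{$n$-frame} is a finite forest $H$ together with a set $P\subseteq V(H)$ of
\emph{ports}, a partition of $P$ into \emph{classes}, a distinguished class $O$, two disjoint sets $S,T\subseteq O$
of size $n$, and a path $R$ in $H-(S\cup T)$, such that the following hold.
\begin{itemize}
\item[(F1)] Every vertex of $S$ is adjacent to the first vertex of $R$, and every vertex of $T$ is adjacent to the
last one.
\item[(F2)] For every $X\subseteq V(H)$ with $|X|<n$, the multigraph $H/X$ obtained from $H-X$ by merging each class
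into a single vertex is connected. Here a class remains a vertex of $H/X$ even if all its ports lie in $X$.
\end{itemize}
Since $H$ is a forest, (F1) implies that every path of $H$ between $S$ and $T$ contains $R$.

Given an $n$-frame, let $G$ be the graph on $V=\{v_\mu: v\in V(H),\ \mu\in P^*\}$ that has the following edges for
every $\mu\in P^*$:
\begin{itemize}
\item[(a)] $u_\mu v_\mu$ for all $uv\in E(H)$;
\item[(b)] $p_\mu s_{\mu p}$ for all $p\in P$ and $s\in S$;
\item[(c)] $t_{\mu p}t'_{\mu q}$ for all $t,t'\in T$ and all distinct ports $p,q$ of the same class.
\end{itemize}
This graph is countable, and its degrees are at most $|V(H)|+n+1+n|P|$. We write $H_\mu,R_\mu,S_\mu,T_\mu$ for the
copies of $H,R,S,T$ with subscript $\mu$. For $\mu\in P^*$ and a class $C$ put
\[
V_\mu=\{v_{\mu\nu}:v\in V(H),\ \nu\in P^*\},\qquad G_\mu=G[V_\mu],\qquad
U_{\mu,C}=\bigcup_{p\in C}\bigl(\{p_\mu\}\cup V_{\mu p}\bigr).
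\]

\begin{proposition}\label{copies}
Let $\mu\in P^*$.
\begin{itemize}
\item[\rm(i)] The map $v_\nu\mapsto v_{\mu\nu}$ is an isomorphism from $G$ to $G_\mu$.
\item[\rm(ii)] For $p\in P$, the boundary of $V_{\mu p}$ consists of the edges between $S_{\mu p}$ and $p_\mu$, and
of the edges between $T_{\mu p}$ and $T_{\mu q}$ for the other ports $q$ in the class of $p$.
\item[\rm(iii)] For a class $C\ne O$, the boundary of $U_{\mu,C}$ in $G$ is the copy in $H_\mu$ of the boundary of
$C$ in $H$.
\end{itemize}
\end{proposition}
\begin{subproof}
An edge defined for the sequence $\nu$ has both ends in $V_\mu$ exactly when $\mu$ is an initial segment of $\nu$.
This gives (i). If such an edge has exactly one end in $V_{\mu p}$, then $\nu=\mu$ and the edge is of type (b) or
(c), which gives (ii). Finally, a port $p\in C$ is not in $S\cup T$, so every edge at $p_\mu$ lies in $H_\mu$ or goes
to $S_{\mu p}$. Together with (ii) this gives (iii).
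\end{subproof}

\begin{proposition}\label{connected}
$G$ is connected.
\end{proposition}
\begin{subproof}
By (F1), each set $S_\nu\cup T_\nu$ lies in one component of $G$. If $p\neq q$ are ports of the same class, we can
therefore walk from $p_\mu$ through $S_{\mu p}$, $T_{\mu p}$, $T_{\mu q}$ and $S_{\mu q}$ to $q_\mu$. By (F2) with
$X=\varnothing$, it follows that $H_\mu$ lies in one component. The edges of type (b) join $H_{\mu p}$ to $H_\mu$, so
by induction on $|\mu|$ this component is the same for all $\mu$.
\end{subproof}

\begin{lemma}\label{nconn}
$G$ is $n$-connected.
\end{lemma}
\begin{subproof}
Let $X\subseteq V$ with $|X|<n$. We show that every $G_\mu-X$ is connected; the empty sequence then gives the lemma.
If $|\mu|$ is large enough, then $V_\mu$ misses $X$, and $G_\mu-X$ is connected by Propositions \ref{copies} and
\ref{connected}. By downward induction on $|\mu|$ we may thus assume that $G_{\mu p}-X$ is connected for every
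$p\in P$.

Let $C$ be a class. None of the sets $S_{\mu p},T_{\mu p}$ is contained in $X$, as they have size $n$. Hence the
graphs $G_{\mu p}-X$ with $p\in C$ are nonempty and pairwise joined by edges of type (c), and every $p_\mu\notin X$
with $p\in C$ is joined to one of them by an edge of type (b). So $U_{\mu,C}\setminus X$ is nonempty and induces a
connected subgraph. Contracting these subgraphs in $G_\mu-X$ yields $H/X'$, apart from loops, where
$X'=\{v\in V(H):v_\mu\in X\}$. This is connected by (F2), and hence so is $G_\mu-X$.
\end{subproof}

The next lemma says that strong connectivity alone forces some copy of $R$ to be directed.

\begin{lemma}\label{forced}
Let $D$ be a strongly connected digraph on $V$ such that the two ends of each edge of $D$ are adjacent in $G$. Then
there is a $\mu\in P^*$ for which $R_\mu$, traversed in one of its two directions, is a directed path of $D$.
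\end{lemma}
\begin{subproof}
A \emph{crossing} of $V_\mu$ is a directed path of $D[V_\mu]$ with one end in $S_\mu$ and the other in $T_\mu$. As
$D$ is strongly connected, there is a crossing for the empty sequence. Choose $\mu$ and a crossing $Q$ of $V_\mu$ so
that $Q$ is as short as possible.

Suppose that $Q$ meets $W=\bigcup_{p\in P}V_{\mu p}$, and let $Q'$ be a maximal subpath of $Q$ inside $W$. The ends
of $Q$ are not in $W$. By Proposition \ref{copies}(ii), $Q'$ is therefore preceded on $Q$ by a vertex $p_\mu$ and
followed by a vertex $q_\mu$, where $p,q\in P$, and it runs from $S_{\mu p}$ to $S_{\mu q}$. We have $p\ne q$ because
$Q$ is a path. So $Q'$ leaves $V_{\mu p}$ while staying in $W$, which it can do only from a vertex of $T_{\mu p}$.
The part of $Q'$ before it first leaves $V_{\mu p}$ is then a crossing of $V_{\mu p}$ that is shorter than $Q$, a
contradiction.

Thus $Q$ runs in $H_\mu$ between $S_\mu$ and $T_\mu$, and so it contains $R_\mu$.
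\end{subproof}

Now fix $k\geq2$ and let $n=2k$. Below, $i\in\{1,2\}$ and $j\in\{1,\dots,k-1\}$. The classes of our frame are $O$,
$A_i$, $M_{ij}$ and $N_{ij}$, and there are two vertices $x_1,x_2$ that are not ports (see Figure \ref{fig}). Take the
following pairwise disjoint paths, called \emph{segments}.
\begin{itemize}
\item \emph{Plain segments} $o,c,c',o'$, where $o,o'\in O$ and $c,c'$ belong to one class $C\neq O$. There are $k-1$
of them for each of the classes $M_{ij}$ and $N_{ij}$, and $k-2$ for each class $A_i$.
\item For each $i$, one \emph{special segment} $o_i,x_i,y_i,a_i,o_i'$, where $o_i,o_i'\in O$ and $y_i,a_i\in A_i$.
\end{itemize}
List the segments in any order and join the last vertex of each to the first vertex of the next. The resulting path
is $R$. Add two sets $S,T$ of $2k$ new ports of $O$ each, joined to $R$ as in (F1). Finally add the following edges.
Whenever a class is named as an end of an edge, that end is a new port of the class and lies on no other edge.
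\begin{itemize}
\item An edge $e$ between $A_1$ and $A_2$.
\item For each $i$, an edge $f_i$ between $x_i$ and $A_i$.
\item For each $i$ and $j$, three edges that form the \emph{wire} $(i,j)$. The first joins $x_i$ to $M_{ij}$, and the
second joins $M_{ij}$ to $N_{ij}$. The third joins $N_{ij}$ to $y_i$ if $j=1$, and to $x_i$ if $j\geq2$. We denote
the third edge of the wire $(i,1)$ by $g_i$.
\end{itemize}
Call the resulting graph $H$. Note that $x_i$ has exactly $2+1+(k-1)+(k-2)=2k$ neighbours, and all of them are ports.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.2pt},r/.style={very thick,->}]
\draw[dashed,rounded corners] (-0.3,-0.6) rectangle (10,0.35);
\node at (10.35,-0.1) {$O$};
\draw[dashed] (1,2) circle (0.9);    \node at (-0.3,2.6) {$M_{i1}$};
\draw[dashed] (3.5,2) circle (0.9);  \node at (4.7,1.3) {$N_{i1}$};
\draw[dashed] (8.5,2) circle (0.95); \node at (8.5,3.25) {$A_i$};
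\node[v] (o1) at (0.6,0) {}; \node[v] (o2) at (1.4,0) {};
\node[v] (o3) at (3.1,0) {}; \node[v] (o4) at (3.9,0) {};
\node[v,label=below:$o_i$] (o5) at (6,0) {};
\node[v,label=below:$o_i'$] (o6) at (8.9,0) {};
\node[v] (c1) at (0.6,1.5) {}; \node[v] (c2) at (1.4,1.5) {};
\node[v] (d1) at (3.1,1.5) {}; \node[v] (d2) at (3.9,1.5) {};
\node[v,label=left:$x_i$] (x) at (6,1.5) {};
\node[v,label=above right:$y_i$] (y) at (8,1.5) {};
\node[v,label=above:$a_i$] (a) at (8.9,1.5) {};
\node[v] (m1) at (1,2.6) {};   \node[v] (m2) at (1.6,2.2) {};
\node[v] (n1) at (2.9,2.2) {}; \node[v] (n2) at (3.5,2.6) {};
\node[v] (fa) at (8,2.4) {};   \node[v] (ea) at (9.1,2.4) {};
\foreach \s/\t in {o1/c1,c1/c2,c2/o2,o2/o3,o3/d1,d1/d2,d2/o4,o4/o5,o5/x,x/y,y/a,a/o6}
  \draw[r] (\s) -- (\t);
\draw (m1) to[out=45,in=100] (x);
\draw (m2) -- (n1);
\draw (n2) -- node[above,pos=0.3] {$g_i$} (y);
\draw (x) -- node[above,pos=0.6] {$f_i$} (fa);
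\draw (ea) -- node[above] {$e$} (10.5,2.4) node[right] {$A_{3-i}$};
\end{tikzpicture}
\caption{One of the two halves of $H$ for $k=2$. The dashed regions are classes and the thick edges belong to $R$.
The sets $S$ and $T$ are omitted.}\label{fig}
\end{figure}

\begin{proposition}\label{frame}
The data above form a $2k$-frame.
\end{proposition}
\begin{subproof}
Every edge outside $R$ has an end of degree one, so $H$ is a forest. Condition (F1) holds by definition.

For (F2), a \emph{route} from a class $C\ne O$ is a set of edges of $H$ that becomes a path from $C$ to $O$ when the
classes are merged. Call an edge of a segment that joins $C$ to $O$ an \emph{exit} of $C$. Each $M_{ij}$ and $N_{ij}$
has $2k-2$ exits, and each $A_i$ has $2k-3$, one of which is $a_io_i'$. Every exit is a route by itself. In addition
we have the following routes.
\begin{itemize}
\item From $M_{ij}$: the first edge of its wire followed by $x_io_i$; and the second edge followed by an exit of
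$N_{ij}$.
\item From $N_{ij}$: the second edge of its wire followed by an exit of $M_{ij}$; and the third edge, followed by
$a_io_i'$ if $j=1$ and by $x_io_i$ if $j\ge2$.
\item From $A_i$: the edge $f_i$ followed by $x_io_i$; the edge $g_i$ followed by an exit of $N_{i1}$; and the edge
$e$ followed by an exit of $A_{3-i}$.
\end{itemize}
So each class $C\neq O$ has $2k$ routes, no two of which share a vertex of $H$. If $|X|<2k$, then one of them avoids
$X$, and $C$ is joined to $O$ in $H/X$. Moreover, each $x_i\notin X$ has a neighbour outside $X$, and this neighbour
is a port. Hence $H/X$ is connected.
\end{subproof}

Let $G$ be the graph defined by this frame. It is $2k$-connected by Lemma \ref{nconn}, so the following lemma
completes the proof.

\begin{lemma}\label{noor}
$G$ has no $k$-connected orientation.
\end{lemma}
\begin{subproof}
Let $D$ be a $k$-connected orientation of $G$. We use the following consequence of $k$-connectivity.
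\begin{itemize}
\item[$(*)$] If $U\subseteq V$ is nonempty and $V\setminus U$ is infinite, then the edges entering $U$ have at least
$k$ distinct tails, and the edges leaving $U$ have at least $k$ distinct heads.
\end{itemize}
Indeed, after these tails (heads) are deleted, no directed path enters (leaves) $U$. In particular, if the boundary
of such a set has exactly $2k$ edges, then $k$ of them enter it and $k$ leave it.

Take $\mu$ as in Lemma \ref{forced}. Reversing all edges preserves $k$-connectivity, so we may assume that $R_\mu$ is
directed from its first vertex to its last. From now on we identify $H$ with $H_\mu$ and write $U_C$ for $U_{\mu,C}$.
For $C\neq O$, the complement of $U_C$ is infinite, and the boundary of $U_C$ is that of $C$ in $H$ by Proposition
\ref{copies}(iii).

Let $C$ be $M_{ij}$ or $N_{ij}$. The boundary of $U_C$ consists of $2k-2$ edges of plain segments and two edges of
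the wire $(i,j)$. Exactly $k-1$ of the former enter $U_C$. By $(*)$, one of the two wire edges enters $U_C$ and the
other leaves it. Consequently the three edges of each wire are directed the same way along the wire.

The vertex $x_i$ is not a port, so its degree in $G$ is $2k$. By $(*)$ it has $k$ incoming and $k$ outgoing edges.
The path $R$ and each wire $(i,j)$ with $j\ge2$ provide one edge of each kind. The two remaining edges at $x_i$ are
$f_i$ and the first edge of the wire $(i,1)$, so exactly one of these leaves $x_i$. As this wire is directed
consistently and ends with $g_i$, exactly one of $f_i$ and $g_i$ enters $U_{A_i}$.

Choose $i$ such that $e$ leaves $U_{A_i}$. The boundary of $U_{A_i}$ consists of $2k-4$ edges of plain segments and
the five edges $x_iy_i$, $a_io_i'$, $e$, $f_i$ and $g_i$. Exactly $k$ of these edges enter $U_{A_i}$, namely $k-2$
edges of plain segments, the edge $x_iy_i$, and one of $f_i$ and $g_i$. Let $Z$ be the set of tails of those $k-2$
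edges of plain segments.

If $f_i$ enters $U_{A_i}$, then $f_i$ and $x_iy_i$ have the same tail, so every edge entering $U_{A_i}$ has its tail
in $Z\cup\{x_i\}$. If $g_i$ enters $U_{A_i}$, then $g_i$ and $x_iy_i$ have the same head, so every edge entering
$U_{A_i}\setminus\{y_i\}$ has its tail in $Z\cup\{y_i\}$. In both cases there are at most $k-1$ tails, contrary to
$(*)$.
\end{subproof}
\end{proof}

\begin{remark}
By Theorem \ref{edge} the graph $G$ has a $k$-arc-connected orientation, so the obstruction is specific to
vertex-connectivity. The proof uses boundaries of size exactly $2k$, and it does not decide whether connectivity
$2k+1$ suffices for infinite graphs.
\end{remark}

\section{A further application}\label{dijoins}

D. R. Woodall \cite{Wo} conjectured that a finite digraph whose smallest dicut has $\tau$ edges has $\tau$ disjoint
dijoins. J. P. Gollin, K. Heuer and K. Stavropoulos \cite{GHS} asked for which digraphs, finite or infinite, and for
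which classes of dicuts the analogous equality holds. They proved it for nested classes of finite dicuts, for the
dicuts of minimum finite size, and for classes of infinite minimal dicuts. They also showed that a structural version
and a capacitated version fail in infinite digraphs. We show that the equality itself fails for the class of all
dicuts, for every finite $\tau\geq3$.

\begin{theorem}\label{woodall}
For every $\tau\ge3$ there is a countable digraph of bounded degree whose smallest dicut has $\tau$ edges and which
has at most $\lfloor\tau/2\rfloor+1<\tau$ disjoint dijoins.
\end{theorem}

\begin{proof}
We define a $\tau$-frame in which every vertex is a port and the classes are $O,B_0,B_1,\dots,B_\tau$. Start with
pairwise disjoint \emph{main edges}: for each $i\in\{1,\dots,\tau\}$ take $\tau-1$ edges between $O$ and $B_i$, and
one edge between $B_0$ and $B_i$. Let $h=\lfloor(\tau-1)/2\rfloor\geq1$. For each $i\geq1$ choose $h$ disjoint pairs
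of main edges between $O$ and $B_i$, and join the two ends in $B_i$ of each pair by a new edge. This gives $h\tau$
disjoint paths of length three with their ends in $O$. Join them one after another into a path $R$, and add
$S,T\subseteq O$ as in (F1). The result is a forest $H$.

Consider the multigraph formed by the classes and the main edges. Each $B_i$ with $i\ge1$ has $\tau$ edge-disjoint
paths to $O$ in it: $\tau-1$ single edges, and one path through $B_0$ and another class. The class $B_0$ has such a
path through each of $B_1,\dots,B_\tau$. So this multigraph is $\tau$-edge-connected. Every vertex of $H$ lies on at
most one main edge, and (F2) follows.

Let $G$ be the graph defined by this frame. It is $\tau$-connected by Lemma \ref{nconn}, and hence
$\tau$-edge-connected. Form a digraph $D$ by directing every copy of a main edge towards its end in
$B_1\cup\dots\cup B_\tau$, and replacing every other edge of $G$ by two opposite edges. Every dicut of $D$ has at
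least $\tau$ edges. By Proposition \ref{copies}(iii), the boundary of each set $U_{\mu,B_i}$ with $0\le i\le\tau$ is
a dicut with exactly $\tau$ edges.

Let $J_1,\dots,J_m$ be disjoint dijoins of $D$, and let $D'$ arise from $D$ by adding the reverse of every edge of
$J_1$. Then $D'$ is strongly connected. Otherwise no edge of $D'$ would leave some nonempty set $U\ne V$. The
boundary of $U$ in $D$ would be a dicut, so it would contain an edge of $J_1$, and the reverse of that edge would
leave $U$.

By Lemma \ref{forced}, some $R_\mu$ is a directed path of $D'$. In either direction this path leaves each set
$U_{\mu,B_i}$ with $i\ge1$ exactly $h$ times. Each time it traverses a main edge backwards, so that edge belongs to
$J_1$. In addition, $J_1$ contains an edge of the boundary of $U_{\mu,B_0}$. This edge enters $U_{\mu,B_i}$ for some
$i\geq1$ and is not on $R_\mu$. For this $i$, the boundary of $U_{\mu,B_i}$ is a dicut with at most $\tau-h-1$ edges
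outside $J_1$. It meets each of $J_2,\dots,J_m$, so $m\le\tau-h=\lfloor\tau/2\rfloor+1$.
\end{proof}

\end{document}
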